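\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rsl}{\mathcal{R}(X,\sigma)}
\newcommand{\un}{\mathbf{1}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Imag}{Im}

\title{\bf The Resolvent Algebra:\\ Compact Operators and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Buchholz proved that the resolvent algebra $\rsl$ of a symplectic space
is nuclear, that it is of type~I precisely if $X$ is finite dimensional,
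and that its longest chains of primitive ideals then have $\dim(X)/2+1$
members, so that the dimension classifies these algebras. We derive these
statements directly from the defining relations. They all follow from one
criterion, which decides when a product of resolvents is compact in an
irreducible representation. The proof requires no classification of
representations, no description of ideals and no faithfulness theorem.
It also applies to symplectic spaces without a complex structure.\\[3mm]
{\bf Keywords:} resolvent algebra, canonical commutation relations,
compact operator, primitive ideal, postliminal C*--algebra, nuclearity
\end{abstract}

\section{Introduction}

The resolvent algebra $\rsl$ was introduced by Buchholz and Grundling
\cite{BuGr} as a replacement for the Weyl algebra which accommodates
interacting dynamics; see \cite{BuGrS} for a survey. Its generators model
the resolvents $(i\lambda\un-\phi(f))^{-1}$ of selfadjoint operators
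$\phi(f)$ which depend linearly on the vectors of a symplectic space
$(X,\sigma)$ and obey $[\phi(f),\phi(g)]=i\sigma(f,g)\un$. In a
representation some of these resolvents may vanish, and this gives rise
to many ideals.

Buchholz \cite[Thms.~3.7 and 3.8]{Bu} showed that the size of $X$ can be
read off from them. The supremum of the lengths of chains of primitive
ideals is $\dim(X)/2+1$, and this number is a complete invariant if it is
finite. Moreover, $\rsl$ is always nuclear, and it is postliminal exactly
if $\dim(X)<\infty$. His proof first classifies the irreducible
representations for finite dimensional $X$ and finds generators for their
kernels \cite[Props.~3.3 and 3.5]{Bu}. The failure of postliminality in
infinite dimensions is deduced from a theorem on minimal ideals
\cite[Thm.~4.5]{Bu}. These steps rest in turn on the representation theory
of \cite[Sect.~4]{BuGr}, notably on a decomposition of $X$ adapted to a
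representation and on the theorem that regular representations are
faithful.

A second approach to the structure of the algebra is due to Georgescu and
Iftimovici \cite{GeIf}. They show that it is graded by the finite
dimensional subspaces of $X$, each component being a tensor product of an
abelian algebra with an algebra of compact operators. There are also
descriptions by quantization of functions on phase space
\cite{Nu,BaFu,Fu}. These approaches start from Weyl operators, and it is
again the faithfulness theorem which connects them with the algebra
defined by relations.

We give here a proof of Buchholz's two theorems which bypasses this
structure theory. To an irreducible representation $\pi$ we attach the
maximal number $d(\pi)$ of canonical pairs whose resolvents do not vanish
in $\pi$. Given $n$ such pairs, the product of their $2n$ resolvents turns
out to be compact in $\pi$ if and only if $n=d(\pi)$. The products with
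$n=d(\pi)$ show that $d$ drops whenever the kernel grows, and they yield
postliminality. The products with $n<d(\pi)$ survive modulo the compact
operators, so $d$ can be made to drop by exactly one. Chains of maximal
length therefore exist, although none of their members has to be
computed. The argument for noncompactness also settles the infinite
dimensional case.

Several ingredients are known. The number $2d(\pi)$ appears in \cite{Bu}
as $\dim(X_N)$, and its strict decrease gives the upper bound on chains
there as well. The device of setting resolvents to zero outside a subspace
(Lemma~\ref{Cut}) occurs in \cite[Eq.~(3.3)]{Bu} and in the projection
morphisms of \cite{GeIf}. The statements of Lemma~\ref{Fields} are
contained in \cite[Thms.~4.1 and 4.2]{BuGr}. For regular representations,
the presence of compact operators in finite dimensions is
\cite[Thm.~5.4]{BuGr}, and their absence in infinite dimensions is found
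in \cite{Bu,GeIf}. We prove below whatever we need of these facts. Our
contribution is the reduction of both theorems to the compactness
criterion.

Section~\ref{Basics} fixes the definitions and lists the standard results
which are used without proof. The criterion is established in
Sect.~\ref{Compact} and the theorems are deduced from it in
Sect.~\ref{Chains}. We close with some comments on the scope of the
argument.

\section{Resolvent algebra -- relations and standard facts}
\label{Basics}

Throughout, $X$ is a real vector space with a nondegenerate antisymmetric
bilinear form~$\sigma$. Ideals are closed and two--sided, and $\cK(\cH)$
denotes the compact operators on~$\cH$.

\begin{defi}
The resolvent algebra $\rsl$ is the universal unital C*--algebra with
generators $R(\lambda,f)$, $\lambda\in\R\setminus\{0\}$, $f\in X$,
and relations
\begin{align}
R(\lambda,f)-R(\mu,f)&=i(\mu-\lambda)R(\lambda,f)R(\mu,f),
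  \label{res}\\
R(\lambda,f)^*&=R(-\lambda,f), \label{inv}\\
[R(\lambda,f),R(\mu,g)]&=i\sigma(f,g)R(\lambda,f)R(\mu,g)^2R(\lambda,f),
  \label{ccr}\\
\nu R(\nu\lambda,\nu f)&=R(\lambda,f), \label{hom}\\
R(\lambda,f)R(\mu,g)&=R(\lambda+\mu,f+g)\big(R(\lambda,f)+R(\mu,g)
  \nonumber\\
&\hspace{35mm}+i\sigma(f,g)R(\lambda,f)^2R(\mu,g)\big), \label{sum}\\
R(\lambda,0)&=-\tfrac{i}{\lambda}\un, \label{one}
\end{align}
where $\lambda,\mu,\nu\neq0$ and, in \eqref{sum}, $\lambda+\mu\neq0$.
\end{defi}

If bounded operators satisfy these relations, those belonging to the same
$f$ commute by \eqref{ccr}. So $F=R(\lambda,f)$ is normal, and
\eqref{res} with $\mu=-\lambda$ gives
\begin{equation}\label{im}
\Imag F=-\lambda F^*F,\qquad\text{hence}\qquad \|F\|\le|\lambda|^{-1}.
\end{equation}
Because of this bound the universal algebra exists. It is the enveloping
C*--algebra used in \cite{BuGr,Bu}. By \eqref{res} the element
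$\un+i(\mu-\lambda)R(\lambda,f)$ has the inverse
$\un+i(\lambda-\mu)R(\mu,f)$, and
\begin{equation}\label{change}
R(\mu,f)=R(\lambda,f)\big(\un+i(\mu-\lambda)R(\lambda,f)\big)^{-1}.
\end{equation}
In any representation, the kernel and the commutant of $R(\lambda,f)$ are
therefore independent of~$\lambda$.

\begin{lem}\label{Cut}
For each nondegenerate subspace $S\subseteq X$ there is a surjective
homomorphism $E_S:\rsl\to\cR(S,\sigma)$ which sends $R(\lambda,f)$ to
$R(\lambda,f)$ if $f\in S$ and to $0$ otherwise.
\end{lem}

\begin{proof}
Only \eqref{ccr} and \eqref{sum} need checking, and only if $f$ or $g$
lies outside $S$. Then both sides of \eqref{ccr} and the left side of
\eqref{sum} are sent to $0$. On the right side of \eqref{sum}, the first
factor is sent to $0$ if exactly one of $f,g$ lies outside $S$, and the
second factor is if both do.
\end{proof}

Since $E_S$ is a left inverse of the natural map $\cR(S,\sigma)\to\rsl$,
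we may regard $\cR(S,\sigma)$ as a subalgebra of $\rsl$.

A \emph{canonical system} is a finite or infinite sequence of pairs
$q_j,p_j\in X$ with $\sigma(q_j,p_k)=\delta_{jk}$ and
$\sigma(q_j,q_k)=\sigma(p_j,p_k)=0$. For a subspace $Y\subseteq X$ let
$d(Y)\in\{0,1,\dots,\infty\}$ be the supremum of the numbers of pairs in
canonical systems in $Y$. If $N\subseteq Y$ is spanned by a system of
$n<\infty$ pairs and $N^\perp\doteq\{f\in X:\sigma(f,N)=0\}$, then
$Y=N\oplus(Y\cap N^\perp)$ and
\begin{equation}\label{max}
n=d(Y)\quad\Longleftrightarrow\quad
\sigma\ \text{vanishes on}\ Y\cap N^\perp .
\end{equation}
Indeed, if $\sigma$ vanishes there, it has rank $2n$ on $Y$; if not, a
further pair can be adjoined. In particular $d(X)=\dim(X)/2$, and $X$
contains an infinite canonical system if $\dim(X)=\infty$. The finite
dimensional nondegenerate subspaces are the spans of the finite canonical
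systems, and each finite subset of $X$ lies in one of them.

Beyond elementary operator theory we use the following standard facts.

\begin{itemize}
\item[(A)] \emph{Fock representation.} If $S$ is spanned by a canonical
system, the resolvents $(i\lambda\un-\phi(f))^{-1}$ of the Fock fields
$\phi(f)$, $f\in S$, satisfy \eqref{res} to \eqref{one} and act
irreducibly. This is the example on which the relations are modeled, cf.\
\cite[Rem.~3.2]{BuGr} and \cite[Prop.~5.2.4]{BrRo}.

\item[(B)] \emph{Stone--von Neumann theorem} \cite{Ne}. Let $Q_j,P_j$,
$j=1,\dots,n$, be selfadjoint operators whose unitary groups act
irreducibly and commute with each other, except that
$e^{itQ_j}e^{irP_j}=e^{-itr}e^{irP_j}e^{itQ_j}$. Then these operators are
jointly unitarily equivalent to $x_j,-i\partial_j$ on $L^2(\R^n)$.

\item[(C)] If an irreducible C*--algebra on $\cH$ contains a nonzero
compact operator, it contains $\cK(\cH)$ \cite[Cor.~4.1.10]{Dix}. So does
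each of its nonzero ideals $\cJ$, since
$\{0\}\ne\cJ\,\cK(\cH)\subseteq\cJ\cap\cK(\cH)$ and $\cK(\cH)$ is simple.

\item[(D)] The elements of a C*--algebra which are compact in all
irreducible representations form its largest liminal ideal. An algebra is
called \emph{postliminal}, or of type~I, if each of its nonzero quotients
has a nonzero liminal ideal. Its image in any irreducible representation
then contains the compact operators \cite[Sects.~4.2 and 4.3]{Dix}.

\item[(E)] Postliminal C*--algebras are nuclear, and so is the closure of
an upward directed union of nuclear C*--subalgebras \cite{Ta}.
\end{itemize}

\section{Irreducible representations and compact operators}
\label{Compact}

In this section $(\pi,\cH)$ is an irreducible representation of $\rsl$,
where the dimension of $X$ is arbitrary. We put
\[
X_\pi\doteq\{f\in X:\pi(R(1,f))\neq0\}
\]
and begin by extracting from the relations what is needed in order to
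apply (B).

\begin{lem}\label{Fields}
\leavevmode
\begin{itemize}
\item[(i)] If $f\in X_\pi$, then $\pi(R(1,f))=(i\un-\phi(f))^{-1}$ for a
selfadjoint operator $\phi(f)$. In particular, all $\pi(R(\lambda,f))$ are
injective.
\item[(ii)] For each $T\in\cB(\cH)$, the vectors $f\in X_\pi$ with
$[T,\pi(R(1,f))]=0$ form a linear space. In particular, $X_\pi$ is a
linear space.
\item[(iii)] If $f,g\in X_\pi$ and $t,r\in\R$, then
$e^{it\phi(f)}e^{ir\phi(g)}=e^{-itr\sigma(f,g)}e^{ir\phi(g)}e^{it\phi(f)}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{ccr} the kernel of $F=\pi(R(1,f))$ is invariant under all
generators. Since $\pi$ is irreducible and $F\ne0$, this kernel is zero.
By \eqref{im} the spectrum of the normal operator $F$ lies on the circle
$\Imag z=-|z|^2$, where $i-1/z$ is real for $z\neq0$. Hence
$\phi(f)\doteq i\un-F^{-1}$ is selfadjoint on $F\cH$.

(ii) By \eqref{one}, \eqref{hom} and \eqref{change}, the set in question
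contains $0$ and is stable under scalar multiplication. Let $f,g$ belong
to it, put $s=\sigma(f,g)$ and choose $\lambda>0$ with $\lambda^2\ge|s|$.
Let $F,G,H$ be the images of $R(\lambda,f)$, $R(\lambda,g)$,
$R(2\lambda,f+g)$ under $\pi$. Relation \eqref{sum} reads
\[
FG=HM,\qquad M\doteq F+G+isF^2G .
\]
As $FG$ is injective, $H\ne0$, so $f+g\in X_\pi$. As $T$ commutes with
$FG$ and with $M$, we have $[T,H]M=0$, and it remains to show that $M$ has
dense range. Normality of $F$ and \eqref{im} give
$|\langle\xi,F^2G\xi\rangle|\le\lambda^{-1}\|F\xi\|\,\|G\xi\|$ and
therefore
\[
-\Imag\langle\xi,M\xi\rangle\ \ge\
\lambda\big(\|F\xi\|^2+\|G\xi\|^2-\|F\xi\|\,\|G\xi\|\big)\ >\ 0,
\qquad \xi\neq0 .
\]
So no nonzero vector is orthogonal to $M\cH$.

(iii) Let $F=\pi(R(1,f))$, $G=\pi(R(1,g))$ and $s=\sigma(f,g)$. Relation
\eqref{ccr} says that $GF=F(G-isG^2F)$. Thus $G$ preserves the domain
$F\cH$ of $\phi(f)$, and $[\phi(f),G]=isG^2$ on this domain.
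Consequently $G_t\doteq e^{it\phi(f)}Ge^{-it\phi(f)}$ satisfies
$G_t\xi=G\xi-s\int_0^tG_u^2\,\xi\,du$ for $\xi\in F\cH$, and then for all
$\xi$ by continuity. It follows that $t\mapsto G_t$ is norm continuous,
and hence that it solves
\[
\tfrac{d}{dt}G_t=-sG_t^2,\qquad G_0=G,
\]
in the Banach space $\cB(\cH)$. The function
$t\mapsto((i+st)\un-\phi(g))^{-1}$ solves the same initial value problem.
The right side of the equation is locally Lipschitz, so the two solutions
agree. This means $e^{it\phi(f)}\phi(g)e^{-it\phi(f)}=\phi(g)-st\un$, and
exponentiation gives the claim.
\end{proof}

We can now put $d(\pi)\doteq d(X_\pi)$. In each nondegenerate subspace
$N\subseteq X$ of dimension $2n<\infty$ we fix a canonical system spanning
it and define
\[
B_N\doteq R(1,q_1)R(1,p_1)\cdots R(1,q_n)R(1,p_n)\in\cR(N,\sigma),
\qquad B_{\{0\}}\doteq\un .
\]
The following is the criterion announced in the introduction.

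\begin{pro}\label{Crit}
Let $N\subseteq X$ be nondegenerate of dimension $2n<\infty$.
\begin{itemize}
\item[(i)] $\pi(B_N)\neq0$ if and only if $N\subseteq X_\pi$.
\item[(ii)] If $N\subseteq X_\pi$ and $n=d(\pi)$, then $\pi(B_N)$ is
compact.
\item[(iii)] If $N\subseteq X_\pi$ and $n<d(\pi)$, then
$\pi(\cR(N,\sigma))$ contains no nonzero compact operator. In particular,
$\pi(B_N)$ is not compact.
\end{itemize}
\end{pro}

\begin{proof}
(i) Each factor of $\pi(B_N)$ is zero or injective, and $X_\pi$ is a
linear space.

(ii) Write $X_\pi=N\oplus Z$ with $Z=X_\pi\cap N^\perp$. By \eqref{max} we
have $\sigma(Z,X_\pi)=0$. So for $f\in Z$ the operator $\pi(R(1,f))$
commutes with the images of all generators and is a scalar. Put
$Q_j=\phi(q_j)$, $P_j=\phi(p_j)$, and let $T\in\cB(\cH)$ commute with
their unitary groups. Then $T$ commutes with $\pi(R(1,f))$ for
$f=q_j,p_j$ and for $f\in Z$, hence for all $f\in X_\pi$ by
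Lemma~\ref{Fields}(ii). The remaining resolvents vanish in $\pi$, so $T$
is a scalar.

If $n=0$, this shows that $\dim\cH=1$ and we are done. Otherwise (B)
applies in view of Lemma~\ref{Fields}(iii). It identifies $\pi(B_N)$ with
the $n$--th tensor power of the operator $(i-x)^{-1}(i+i\partial)^{-1}$ on
$L^2(\R)$. The latter has an integral kernel $u(x)v(x-y)$ with
$u,v\in L^2(\R)$, so it is a Hilbert--Schmidt operator.

(iii) By \eqref{max} there are $f,g\in X_\pi\cap N^\perp$ with
$\sigma(f,g)=1$. The operators $F=\pi(R(1,f))$ and $G=\pi(R(1,g))$ are
injective and commute with $\pi(\cR(N,\sigma))$. Suppose this algebra
contains a compact operator $K\neq0$. Then $K^*K$ has a finite dimensional
eigenspace $V\neq\{0\}$, and $F,G$ restrict to invertible operators on
$V$. For these restrictions the relation $[F,G]=iFG^2F$ is equivalent to
$[F^{-1},G^{-1}]=i\un_V$. This is impossible, since a commutator of
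matrices has trace zero.
\end{proof}

\section{Chains of primitive ideals and the dimension of $X$}
\label{Chains}

We turn to the primitive ideals, i.e.\ the kernels of irreducible
representations. The invariant considered in \cite{Bu} is the following.

\begin{defi}
For a unital C*--algebra $\cA$, let $L(\cA)\in\{1,2,\dots,\infty\}$ be the
supremum of all $l$ for which there is a chain
$\cJ_1\subsetneq\dots\subsetneq\cJ_l$ of primitive ideals of $\cA$. The
zero ideal is admitted if it is primitive.
\end{defi}

Note that $X_\pi$ and $d(\pi)$ depend only on $\Ker\pi$. The criterion
tells us how $d(\pi)$ changes along a chain.

\begin{pro}\label{Step}
Let $(\pi,\cH)$ be an irreducible representation of $\rsl$ with
$d(\pi)<\infty$.
\begin{itemize}
\item[(i)] If $\pi'$ is irreducible and $\Ker\pi\subsetneq\Ker\pi'$, then
$d(\pi')<d(\pi)$.
\item[(ii)] If $d(\pi)>0$, there is an irreducible $\pi'$ with
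$\Ker\pi\subsetneq\Ker\pi'$ and $d(\pi')=d(\pi)-1$.
\end{itemize}
\end{pro}

\begin{proof}
(i) We have $X_{\pi'}\subseteq X_\pi$, so $d(\pi')\le d(\pi)$. Suppose
that equality holds and choose a nondegenerate $N\subseteq X_{\pi'}$ of
dimension $2d(\pi)$. By Proposition~\ref{Crit}, $\pi'(B_N)\ne0$, and
$\pi(B_N)$ is nonzero and compact. By (C), $\pi(B_N)$ lies in the nonzero
ideal $\pi(\Ker\pi')$ of $\pi(\rsl)$. Hence
$B_N\in\Ker\pi'+\Ker\pi=\Ker\pi'$, a contradiction.

(ii) The ideal $\cJ\doteq\pi^{-1}(\cK(\cH))$ is strictly larger than
$\Ker\pi$ by Proposition~\ref{Crit}(i),(ii). Choose a nondegenerate
$N\subseteq X_\pi$ of dimension $2d(\pi)-2$. Then $B_N\notin\cJ$ by
Proposition~\ref{Crit}(iii). Since the irreducible representations of
$\rsl/\cJ$ separate its elements, there is an irreducible $\pi'$ which
vanishes on $\cJ$ but not on $B_N$. Thus $N\subseteq X_{\pi'}$ and
$d(\pi')\ge d(\pi)-1$. Equality follows from (i).
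\end{proof}

We still need representations from which to start. If $S\subseteq X$ is
spanned by a canonical system, let $\pi_S$ be the composition of the map
$E_S$ of Lemma~\ref{Cut} with the Fock representation (A). It is an
irreducible representation of $\rsl$ with
\[
X_{\pi_S}=S,\qquad d(\pi_S)=\dim(S)/2 .
\]
With this we arrive at the two theorems of Buchholz.

\begin{teo}\label{Dim}
Let $(X,\sigma)$ be any symplectic space.
\begin{itemize}
\item[(i)] $L(\rsl)=\dim(X)/2+1$ if $X$ is finite dimensional, and
$L(\rsl)=\infty$ if it is not.
\item[(ii)] The resolvent algebras of two finite dimensional symplectic
spaces are isomorphic if and only if they have the same invariant $L$.
\end{itemize}
\end{teo}

\begin{proof}
(i) Let $S\subseteq X$ be nondegenerate of dimension $2n<\infty$. Starting
from $\pi_S$ and applying Proposition~\ref{Step}(ii) $n$ times, we obtain
a chain of $n+1$ primitive ideals. This gives the lower bound in the
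finite as well as in the infinite dimensional case. If $\dim(X)<\infty$,
then $d$ takes its values in $\{0,\dots,\dim(X)/2\}$ and decreases
strictly along every chain by Proposition~\ref{Step}(i). This gives the
upper bound.

(ii) Isomorphic algebras have the same $L$. Conversely, if the invariants
agree, the spaces have the same dimension by (i), so there is a symplectic
bijection $\Gamma$ between them. By the universal property,
$R(\lambda,f)\mapsto R(\lambda,\Gamma f)$ extends to an isomorphism.
\end{proof}

\begin{teo}\label{Type}
Let $(X,\sigma)$ be any symplectic space.
\begin{itemize}
\item[(i)] $\rsl$ is postliminal (type~I) if and only if $\dim(X)<\infty$.
\item[(ii)] $\rsl$ is nuclear.
\end{itemize}
\end{teo}

\begin{proof}
(i) Let $\dim(X)<\infty$ and let $\cJ\neq\rsl$ be an ideal. Among the
irreducible representations vanishing on $\cJ$ choose $\pi$ with maximal
$d(\pi)$, and choose a nondegenerate $N\subseteq X_\pi$ of dimension
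$2d(\pi)$. Then $B_N\notin\cJ$. If $\pi'$ is any irreducible
representation vanishing on $\cJ$ and $\pi'(B_N)\ne0$, then
$N\subseteq X_{\pi'}$. So $d(\pi')=d(\pi)$ by maximality, and $\pi'(B_N)$
is compact by Proposition~\ref{Crit}(ii). Hence the class of $B_N$ is a
nonzero element of the largest liminal ideal of $\rsl/\cJ$, which proves
that $\rsl$ is postliminal.

Let $\dim(X)=\infty$. Take an infinite canonical system with span $S$, and
let $N_k$ be the span of its first $k$ pairs. The image of the irreducible
representation $(\pi_S,\cH)$ is the closure of the increasing union of the
algebras $\pi_S(\cR(N_k,\sigma))$. By Proposition~\ref{Crit}(iii) the
quotient map $\cB(\cH)\to\cB(\cH)/\cK(\cH)$ is injective, hence isometric,
on each of them. It is thus isometric on $\pi_S(\rsl)$, so this algebra
contains no nonzero compact operator. By (D), $\rsl$ is not postliminal.

(ii) The subalgebras $\cR(N,\sigma)$, with $N\subseteq X$ finite
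dimensional and nondegenerate, are directed upward, and their union
contains all generators. They are postliminal by~(i), so the claim follows
from (E).
\end{proof}

\section{Conclusions}

The dimension formula, the type and the nuclearity of the resolvent
algebra have been traced back to Proposition~\ref{Crit}, whose proof uses
only the defining relations and the Stone--von Neumann theorem. The scalar
values which a representation takes on the radical of $X_\pi$ never had to
be recorded, since they have no influence on compactness. They are needed
for the explicit lists of irreducible representations and ideals in
\cite{Bu}, which we have neither used nor rederived.

The argument gives slightly more than was stated in \cite{Bu}. No complex
structure on $X$ is required, because Fock representations enter only over
spans of canonical systems and are carried to $X$ by Lemma~\ref{Cut}.
Moreover, Proposition~\ref{Step} holds in any dimension and shows that
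$L(\pi(\rsl))=d(\pi)+1$ for every irreducible representation with
$d(\pi)<\infty$. So each such primitive quotient determines the number of
degrees of freedom which survive in it.

\end{document}
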